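\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}
\title[Negative correlation for random forests]{Negative correlation for random forests\\ beyond series--parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the negative correlation conjecture for random spanning forests, with arbitrary weights, for two edges $e$ and $f$ such that deleting an endpoint of $f$ leaves a graph with no $W_4$ minor, or such that deleting $e$ as well leaves a graph with no $K_4$ minor. This settles the conjecture for infinite families of $3$-connected graphs, both planar and nonplanar. We also obtain an optimal lower bound for the derivatives of connection probabilities on series--parallel graphs. The conjecture for arbitrary graphs remains open.
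\end{abstract}

\maketitle

\section{Introduction}
In this paper we study the correlation between two edges of a random spanning forest of a finite weighted graph, a model also known as the arboreal gas. For spanning trees, two edges are always negatively correlated, by Rayleigh's monotonicity principle. The same was conjectured for forests by Kahn~\cite{Ka} and by Grimmett and Winkler~\cite{GW}; see~\cite{SW,Wa,Co,Er,St,BH} for progress on the question, and~\cite{BCHS} for its role in statistical mechanics. We do not prove the conjecture in full. We prove it, for all weights, under a hypothesis on the graph that remains after one vertex is removed. The edges at that vertex are not restricted in any way.

We regard the weights of these edges as a magnetic field on the remaining graph. The main point is an inequality for the partition function which holds for every real field, of either sign, and is an equality when the field vanishes. It yields negative correlation, and its expansion at zero field yields a quantitative form of Rayleigh's principle.

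The notation and the precise statements follow.

\subsection{Random forests. Preliminaries}
All graphs are finite and simple. Let $G=(V,E)$ be a graph with weights $w_e\geq0$. A \emph{forest} is a set $F\subseteq E$ containing no cycle, and its \emph{trees} are the components of $(V,F)$, isolated vertices included. We put
\[
w^F=\prod_{e\in F}w_e,\qquad Z=\sum_Fw^F,\qquad \Pb_G(F)=w^F/Z.
\]
We write $u\sim v$ if $u$ and $v$ lie in the same tree, and $g_{uv}=\Pb_G(u\sim v)$, so that $g_{uu}=1$. Two distinct edges $e,f$ are \emph{negatively correlated} if
\[
\Pb_G(e,f\in F)\leq\Pb_G(e\in F)\,\Pb_G(f\in F).
\]
The graph $G+kl$ is obtained by adding the edge $kl$, if it is absent. By $W_4$ we denote the wheel with four spokes. The graphs with no $K_4$ minor are the series--parallel graphs.

For a polynomial $Y$ of degree at most one in each variable, or \emph{multiaffine} polynomial, we set
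\[
\Delta_{uv}[Y]=\partial_uY\,\partial_vY-Y\,\partial_u\partial_vY .
\]
When $u\neq v$, this does not depend on the variables indexed by $u$ and $v$.

\subsection{More on the partition function. Main results}
For $h\in\R^V$ write $h(T)=\sum_{v\in T}h_v$, and define
\begin{equation}\label{AC}
A(h)=\sum_Fw^F\prod_{T}\big(1+h(T)\big),\qquad
C_{kl}(h)=\sum_{F\colon k\sim l}w^F\prod_{T\not\ni k}\big(1+h(T)\big),
\end{equation}
where $T$ runs over the trees of $F$. If a new vertex $o$ is joined to each $v\in V$ with weight $h_v$, then $A(h)$ is the partition function of the enlarged graph. Observe that, for $k\neq l$,
\begin{equation}\label{atzero}
A(0)=Z,\qquad C_{kl}(0)=Zg_{kl},\qquad \Delta_{kl}[A](0)=Z^2g_{kl}.
\end{equation}
The principal result is the following.

\begin{theorem}\label{teo:main}
Let $e$ and $f$ be distinct edges of a weighted graph $\Gamma$, and let $o$ be an endpoint of $f$. Then $e$ and $f$ are negatively correlated in each of the following cases:
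\begin{itemize}
\item[(1)] $\Gamma-e-o$ has no $K_4$ minor;
\item[(2)] $\Gamma-o$ has no $W_4$ minor.
\end{itemize}
\end{theorem}

We deduce it from an inequality which involves only two marked vertices.

\begin{theorem}\label{teo:field}
Suppose $k\neq l$, and that either $G$ has no $K_4$ minor or $G+kl$ has no $W_4$ minor. Then
\[
C_{kl}(h)^2\leq g_{kl}\,\Delta_{kl}[A](h),\qquad\forall\,h\in\R^V.
\]
\end{theorem}

The same inequality controls the effect of any additional edge on $g_{kl}$.

\begin{theorem}\label{teo:der}
Let $G$, $k$, $l$ be as in Theorem~\ref{teo:field}. For all vertices $i\neq j$, adjacent or not,
\[
\big(\sqrt{g_{ik}g_{jl}}-\sqrt{g_{il}g_{jk}}\big)^2\leq\frac{\partial g_{kl}}{\partial w_{ij}}\leq\big(\sqrt{g_{ik}g_{jl}}+\sqrt{g_{il}g_{jk}}\big)^2 .
\]
\end{theorem}

Let us place these statements among the known ones, and indicate the ideas that we borrow.
\begin{itemize}
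\item[(i)] For arbitrary weights, the conjecture is known for series--parallel graphs and for some small graphs, and the class of graphs satisfying it is closed under $2$-sums~\cite{SW,Wa,Co,Er}. These operations produce no new $3$-connected graph, whereas Theorem~\ref{teo:main} applies to arbitrarily large ones; see Corollary~\ref{cor:fam}. For unit weights, the conjecture was checked on small graphs in~\cite{GW} and proved for large complete graphs in~\cite{St}. For all graphs, the inequality holds up to a factor $2$~\cite{BH}.
\item[(ii)] Our starting point is the fermionic representation of forests of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS}, which we write as an expected determinant in the manner of Godsil and Gutman~\cite{GG}. Together with the lemma of Lieb and Sokal~\cite{LS}, it gives at once the case of two edges with a common endpoint, on any graph. The issue is the case of disjoint edges.
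\item[(iii)] We express $\Delta_{kl}[A]$ as the squared norm of a sum over paths. This is modelled on the Christoffel--Darboux identity of Heilmann and Lieb~\cite{HL} for matchings. Sums of squares of a different kind were obtained by Erickson~\cite{Er} on series--parallel graphs, following a conjecture of Wagner. The passage from the pair $k,l$ to other pairs of vertices uses an observation of Wagner and Wei~\cite{WW}.
\item[(iv)] The lower bound in Theorem~\ref{teo:der} plays the role of the squared transfer current for spanning trees. It comes from~\eqref{DSS} below, which is an analogue for forests of the inequality of Ding, Song and Sun~\cite{DSS} for the Ising model.
\end{itemize}

The paper is arranged as follows. In Section~\ref{sec:2} we embed $A$ in a family of polynomials which is closed under the replacement of a subgraph by an edge. Section~\ref{sec:3} establishes two identities on certain triangulated strips, and Section~\ref{sec:4} derives Theorem~\ref{teo:field} from them. Theorems~\ref{teo:main} and~\ref{teo:der} are proved in Section~\ref{sec:5}, and Section~\ref{sec:6} contains two applications.

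\section{Expected determinants}\label{sec:2}
The purpose of this section is to state a stronger form of Theorem~\ref{teo:field}, which is suited to induction.

Assign to each edge $e$ numbers $\mu_e\in\R$ and $\nu_e\geq0$, and put $s_e=\mu_e^2+\nu_e$. We call these \emph{data}. Take independent uniform signs $\epsilon_{uv}=-\epsilon_{vu}$, one for each edge, and set
\[
\xi_{uv}=\mu_{uv}+\mathrm{i}\sqrt{\nu_{uv}}\,\epsilon_{uv},
\]
with $\xi_{uv}=0$ if $uv$ is not an edge. The matrix $\xi$ is Hermitian. Define
\[
P_G(x)=\E\det\big(\operatorname{diag}(x)-\xi\big),\qquad x\in\R^V.
\]
Expanding the determinant, we see that $P_G$ is a sum over families of vertex-disjoint dimers (single edges) and cycles. A dimer $e$ has weight $-s_e$, a cycle has weight $-2\prod\mu_e$, and each uncovered vertex $v$ has weight $x_v$. In particular $P_G$ is multiaffine, $\partial_vP_G=P_{G-v}$, and
\begin{equation}\label{LSform}
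P_G(x)=\prod_{uv\in E}(1-\nu_{uv}\partial_u\partial_v)\,\det\big(\operatorname{diag}(x)-\mu\big).
\end{equation}
Paths are always self-avoiding and oriented. For a path $\gamma$, we write $\mu^\gamma$ and $\xi^\gamma$ for the products along its edges, and $G-\gamma$ for the graph with its vertices deleted. We put
\[
C^G_{uv}(x)=\sum_{\gamma\colon u\to v}\mu^\gamma P_{G-\gamma}(x),
\]
so that $C^G_{uu}=\partial_uP_G$.

By the \emph{forest data} we mean $\mu_e=\nu_e=w_e$, together with the change of variables $x_v=1+\sum_uw_{uv}+h_v$.

\begin{lemma}\label{lem:forest}
For the forest data, $P_G=A$ and $C^G_{kl}=C_{kl}$. Moreover $\Delta_{uv}[A]\geq0$ on $\R^V$ for all $u\neq v$, on any graph.
\end{lemma}

\begin{proof}
By the matrix-forest theorem, the determinant in~\eqref{LSform} equals
\[
\sum_Fw^F\prod_T\big(|T|+h(T)\big).
\]
Applying the operator in~\eqref{LSform} amounts to choosing a matching $M$ such that each tree of $F$ contains at most one vertex of $M$. Equivalently, $F\cup M$ is a forest in which each tree has at most one marked edge. A tree $T$ of $F\cup M$ contributes $|T|+h(T)$ if it has no marked edge, and $-1$ for each of the $|T|-1$ choices of one. The total is $1+h(T)$, whence $P_G=A$.

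Differentiating $A$ at all the vertices of a path $\gamma$ from $k$ to $l$ selects the forests in which these vertices lie in distinct trees. Adding $\gamma$ to them gives exactly the forests whose path from $k$ to $l$ is $\gamma$. Thus $C^G_{kl}=C_{kl}$.

Finally, the determinant in~\eqref{LSform} is real stable, that is, it does not vanish when all the variables have positive imaginary part. The operators $1-\nu\partial_u\partial_v$, $\nu\geq0$, preserve real stability~\cite{LS,BB}. A real stable multiaffine polynomial satisfies $\Delta_{uv}\geq0$ at all real points~\cite[Theorem~5.6]{Br}.
\end{proof}

Data are \emph{admissible} for the weights $w$ if $\mu_e^2\leq w_e\nu_e$ for all $e$. Equivalently,
\[
\mu_e^2\leq p_es_e,\qquad\text{where } p_e=\frac{w_e}{1+w_e}.
\]
The forest data are admissible. For $k\neq l$, we say that the triple $(G,k,l)$ is \emph{good} if, for all weights, all admissible data and all $x\in\R^V$,
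\begin{equation}\label{good}
\Delta_{kl}[P_G]\geq0\qquad\text{and}\qquad (C^G_{kl})^2\leq g_{kl}\,\Delta_{kl}[P_G].
\end{equation}
Since weights and data may vanish, deleting edges preserves goodness. We shall show that the triples in Theorem~\ref{teo:field} are good.

\begin{lemma}\label{lem:sub}
Let $U\subseteq V\setminus\{k,l\}$, and suppose that all the neighbours of $U$ outside $U$ are among two distinct vertices $a,b\notin U$. Let $H$ be the graph on $U\cup\{a,b\}$ formed by the edges which meet $U$, and let $G'=(G-U)+ab$. If $(H,a,b)$ and $(G',k,l)$ are good, then so is $(G,k,l)$. If no path of $H$ joins $a$ to $b$, it is enough that $(G-U,k,l)$ be good.
\end{lemma}

\begin{proof}
By continuity we may assume $D=P_{H-a-b}(x)\neq0$. Define $\delta_a,\delta_b,s_1,\mu_1$, which depend only on the variables in $U$, by
\[
P_H=D\big[(x_a+\delta_a)(x_b+\delta_b)-s_1\big],\qquad C^H_{ab}=D\mu_1 .
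\]
Then $\Delta_{ab}[P_H]=D^2s_1$. Let $p_1=\Pb_H(a\sim b)<1$ and $w_1=p_1/(1-p_1)$. As $H$ is good, we have $s_1\geq0$ and $\mu_1^2\leq p_1s_1$. Hence $\nu_1=s_1-\mu_1^2$ is nonnegative and $\mu_1^2\leq w_1\nu_1$.

Let $w_0,\mu_0,\nu_0$ be the weight and the data of $ab$ in $G$, all zero if this edge is absent. In $G'$, give $ab$ the weight $w_0+w_1$ and the data $\mu_0+\mu_1$, $\nu_0+\nu_1$. These are admissible by the Cauchy--Schwarz inequality. A forest of $H$ affects the rest of the graph only through whether it joins $a$ to $b$, so $g_{kl}$ is the same in $G$ and in $G'$.

Let $x'$ be the restriction of $x$ to $V\setminus U$, with $x_a,x_b$ increased by $\delta_a,\delta_b$. We claim that
\[
P_G(x)=D\,P_{G'}(x'),\qquad C^G_{kl}(x)=D\,C^{G'}_{kl}(x').
\]
Indeed, sort the terms on the left according to their edges in $H$. If these form whole dimers and cycles, their total weight is $D$, $D\delta_a$, $D\delta_b$ or $D(\delta_a\delta_b-s_1)$, according as they cover neither of $a,b$, only $a$, only $b$, or both. Otherwise they include one path from $a$ to $b$ which continues outside $H$, and their total weight is $D\mu_1$. Up to the factor $D$, the same weights occur in $G'$. There the dimer $ab$ has weight $-s_0-s_1-2\mu_0\mu_1$, and the last term accounts for the cycles made of $ab$ and a path of $H$.

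It follows that $\Delta_{kl}[P_G](x)=D^2\Delta_{kl}[P_{G'}](x')$, and~\eqref{good} passes from $G'$ to $G$. If no path of $H$ joins $a$ to $b$, then $P_H$ factorizes and $s_1=\mu_1=w_1=0$, so no edge has to be added.
\end{proof}

\section{Two identities on strips}\label{sec:3}
We fix a vertex $l$ and define \emph{strips} rooted at $l$ recursively. Each strip has a distinguished edge, its \emph{front}. A single edge $lb$ is a strip, and is its own front. If $G$ is a strip whose front has endpoints $a$ and $b$, in either order, then the graph $G^+$ obtained by joining a new vertex $c$ to $a$ and $b$ is a strip with front $cb$. The goal of this section is the following.

\begin{proposition}\label{prop:strip}
If $G$ is a strip rooted at $l$, and $k\neq l$ is an endpoint of its front, then $(G,k,l)$ is good.
\end{proposition}

The proof rests on two lemmas. Write $P=P_G$ and consider the random polynomials
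\[
\Psi_u=\sum_{\gamma\colon u\to l}\xi^\gamma P_{G-\gamma}.
\]
Note that $\Psi_u$ is multiaffine and does not depend on $x_u$. We put $\langle X,Y\rangle=\E[X\overline Y]$. This is real for all the variables below, because reversing all the signs conjugates them. We also use the bracket
\[
\{U,V\}=U\,\partial_lV-V\,\partial_lU,
\]
for which $\{\partial_uP,P\}=\Delta_{ul}[P]$.

Let $G^+$ be as above. Write $\mu_a,s_a$ and $\mu_b,s_b$ for the data of the edges $ca$ and $cb$, and $C=C^G_{ab}$. Objects of $G^+$ carry a superscript $+$. Sorting terms according to the role of $c$ gives
\begin{equation}\label{recP}
P^+=x_cP-s_a\partial_aP-s_b\partial_bP-2\mu_a\mu_bC,\qquad C^+_{cb}=\mu_aC+\mu_b\partial_bP,
\end{equation}
and
\begin{equation}\label{recPsi}
\Psi_c^+=\xi_{ca}\Psi_a+\xi_{cb}\Psi_b,\qquad
\Psi_b^+=x_c\Psi_b-s_a\partial_a\Psi_b+\xi_{bc}\xi_{ca}\,\partial_b\Psi_a .
\end{equation}
In the last formula, the first two terms come from the paths which avoid $c$, and the third from those which begin with $b,c,a$.

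\begin{lemma}\label{lem:gram}
If $G$ is a strip and $u,v$ are endpoints of its front, possibly equal, then
\[
\{C^G_{uv},P\}=\langle\Psi_u,\Psi_v\rangle .
\]
In particular $\Delta_{ul}[P]=\|\Psi_u\|^2$.
\end{lemma}

\begin{proof}
For the single edge $lb$ we have $P=x_lx_b-s$, $\Psi_l=x_b$ and $\Psi_b=\xi_{bl}$. The three identities read $\{x_b,P\}=x_b^2$, $\{\mu,P\}=\mu x_b$ and $\{x_l,P\}=s$, and they hold.

Assume the statement for $G$, with front $ab$. We abbreviate $P_a=\partial_aP$, $P_b=\partial_bP$, $P_{ab}=\partial_a\partial_bP$, and put $\phi_a=\partial_b\Psi_a$, $\phi_b=\partial_a\Psi_b$. Recall that $C$ does not depend on $x_a$ or $x_b$. Differentiating the identity $\{C,P\}=\langle\Psi_a,\Psi_b\rangle$ we get
\begin{equation}\label{d1}
\{C,P_a\}=\langle\Psi_a,\phi_b\rangle,\qquad\{C,P_b\}=\langle\phi_a,\Psi_b\rangle,\qquad\{C,P_{ab}\}=\langle\phi_a,\phi_b\rangle .
\end{equation}
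Next, differentiate $\{P_a,P\}=\|\Psi_a\|^2$ twice in $x_b$. Then subtract its first derivative in $x_b$ from the derivative of $\{P_b,P\}=\|\Psi_b\|^2$ in $x_a$. This gives
\begin{equation}\label{d2}
\{P_{ab},P_b\}=\|\phi_a\|^2,\qquad\{P_b,P_a\}=\langle\Psi_b,\phi_b\rangle-\langle\Psi_a,\phi_a\rangle .
\end{equation}
We now check the three identities for $G^+$. The variables $\xi_{ca}$ and $\xi_{cb}$ are independent of each other and of those of $G$.

\emph{The case $u=v=c$.} Since $\partial_cP^+=P$, by~\eqref{recP} and~\eqref{recPsi}
\[
\{P,P^+\}=s_a\|\Psi_a\|^2+s_b\|\Psi_b\|^2+2\mu_a\mu_b\langle\Psi_a,\Psi_b\rangle=\|\Psi_c^+\|^2 .
\]

\emph{The case $u=v=b$.} Put $\widetilde P=x_cP-s_aP_a$ and $\widetilde\Psi=x_c\Psi_b-s_a\phi_b$. For $x_c\neq0$, these are $x_cP$ and $x_c\Psi_b$ with $x_a$ replaced by $x_a-s_a/x_c$. Hence $\{\partial_b\widetilde P,\widetilde P\}=\|\widetilde\Psi\|^2$. As $\partial_bP^+=\partial_b\widetilde P=x_cP_b-s_aP_{ab}$, formulae~\eqref{d1} and~\eqref{d2} yield
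\[
\{\partial_bP^+,P^+\}=\|\widetilde\Psi\|^2+s_as_b\|\phi_a\|^2+2\mu_a\mu_b\langle\phi_a,\widetilde\Psi\rangle=\|\Psi_b^+\|^2 .
\]

\emph{The case $u=c$, $v=b$.} By~\eqref{recP},
\begin{align*}
\{C^+_{cb},P^+\}={}&x_c\big(\mu_a\{C,P\}+\mu_b\{P_b,P\}\big)-s_a\mu_a\{C,P_a\}\\
&-s_a\mu_b\{P_b,P_a\}+\mu_a(2\mu_b^2-s_b)\{C,P_b\}.
\end{align*}
On the other hand, $\E\,\xi_{cb}^2=2\mu_b^2-s_b$, so that by~\eqref{recPsi}
\begin{align*}
\langle\Psi_c^+,\Psi_b^+\rangle={}&x_c\big(\mu_a\langle\Psi_a,\Psi_b\rangle+\mu_b\|\Psi_b\|^2\big)-s_a\mu_a\langle\Psi_a,\phi_b\rangle\\
&-s_a\mu_b\big(\langle\Psi_b,\phi_b\rangle-\langle\Psi_a,\phi_a\rangle\big)+\mu_a(2\mu_b^2-s_b)\langle\Psi_b,\phi_a\rangle .
\end{align*}
The two expressions agree term by term, by~\eqref{d1} and~\eqref{d2}.
\end{proof}

The second lemma concerns the forest data only. Fix a path $\gamma$ ending at $l$. Let $\sigma_{vv'}$ equal $1$ if $\gamma$ steps from $v$ to $v'$, equal $-1$ if it steps from $v'$ to $v$, and equal $0$ otherwise. With $P$ taken for the forest data, define the polynomials in $h$
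\[
\Theta_u=\Theta_u^\gamma=\sum_{\gamma'\colon u\to l}P_{G-\gamma'}\prod_{vv'\in\gamma'}(w_{vv'}+\sigma_{vv'}).
\]
They satisfy~\eqref{recPsi}, with $\xi_{vv'}$ replaced by $w_{vv'}+\sigma_{vv'}$ and $s_a=w_{ca}+w_{ca}^2$.

\begin{lemma}\label{lem:ward}
Let $G$ be a strip whose front has endpoints $u$ and $v$, and let $D=Z(1-g_{uv})$. If $\gamma$ starts at $u$, then at $h=0$
\begin{equation}\label{ward}
\Theta_u=Z,\qquad\partial_v\Theta_u+\Theta_v=Z,\qquad\partial_v\Theta_u+\partial_u\Theta_v=D.
\end{equation}
\end{lemma}

\begin{proof}
For the single edge $lb$ with weight $w$, we have $Z=1+w$, $D=1$, $\Theta_l=1+w+h_b$ and $\Theta_b=w+\sigma_{bl}$. Here $\sigma_{bl}=0$ if $\gamma$ is the trivial path at $l$, and $\sigma_{bl}=1$ if $\gamma$ starts at $b$. In both cases~\eqref{ward} holds.

Assume the statement for $G$, with front $ab$, and let $\gamma$ be a path of $G^+$ starting at $c$ or $b$. Put $\alpha=w_{ca}$, $\beta=w_{cb}$, $\sigma=\sigma_{ca}$ and $\tau=\sigma_{cb}$. Then
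\[
Z^+=(1+\alpha+\beta)Z+\alpha\beta D,\qquad D^+=Z+\alpha D.
\]
The path $\gamma$ begins in one of four ways:
\[
\begin{array}{c|cccc}
\text{beginning of }\gamma& c,a & c,b & b,c,a & b\text{, avoiding }c\\ \hline
(\sigma,\tau) & (1,0) & (0,1) & (1,-1) & (0,0)
\end{array}
\]
Its remaining part $\gamma_0$ is a path of $G$, which starts at $a$ if $\sigma=1$ and at $b$ if $\sigma=0$. Moreover $\theta=\sigma+\tau$ equals $1$ if $\gamma$ starts at $c$, and $0$ if it starts at $b$.

Let $p,q,p',q'$ be the values at $h=0$ of $\Theta_a,\Theta_b,\partial_b\Theta_a,\partial_a\Theta_b$, computed in $G$ for $\gamma_0$. Zero field in $G^+$ corresponds to $x_c=1+\alpha+\beta$ and to the field $h_a=\alpha$, $h_b=\beta$ in $G$. Therefore, by~\eqref{recPsi}, at zero field in $G^+$
\begin{align*}
\Theta_c^+&=(\alpha+\sigma)(p+\beta p')+(\beta+\tau)(q+\alpha q'), & \partial_b\Theta_c^+&=(\alpha+\sigma)p',\\
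\Theta_b^+&=(1+\alpha+\beta)q+\alpha\beta q'+(\beta-\tau)(\alpha+\sigma)p', & \partial_c\Theta_b^+&=q+\alpha q'.
\end{align*}
By the inductive assumption, $q'=D-p'$. In addition $(p,q)=(Z,Z-p')$ if $\sigma=1$, while $(p,q)=(Z-q',Z)$ if $\sigma=0$. Put $r=\partial_b\Theta_c^+$ and substitute. In both cases one finds
\[
\partial_c\Theta_b^+=D^+-r,\qquad\Theta_c^+=Z^++(\theta-1)(D^+-r),\qquad\Theta_b^+=Z^+-\theta r .
\]
For $\theta=1$ this gives~\eqref{ward} with $(u,v)=(c,b)$. For $\theta=0$ it gives~\eqref{ward} with $(u,v)=(b,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
Fix weights, admissible data and $x$. By Lemma~\ref{lem:gram}, $\Delta_{kl}[P]=\|\Psi_k\|^2\geq0$.

We now construct a test vector. Admissibility allows us to couple each $\epsilon_{uv}$, independently over the edges, with a uniform sign $\epsilon'_{uv}=-\epsilon'_{vu}$ in such a way that
\[
\sqrt{w_{uv}\nu_{uv}}\;\E[\epsilon_{uv}\epsilon'_{uv}]=\mu_{uv}.
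\]
Put $\eta_{uv}=w_{uv}+\mathrm{i}\sqrt{w_{uv}}\,\epsilon'_{uv}$. Then
\[
\E[\xi_{uv}\overline{\eta_{uv}}]=\mu_{uv}(w_{uv}+1),\qquad\E[\xi_{uv}\overline{\eta_{vu}}]=\mu_{uv}(w_{uv}-1).
\]
Let $\Omega$ be the variable $\Psi_k$ for the forest data at $h=0$, built from $\eta$. By Lemma~\ref{lem:gram} and~\eqref{atzero}, $\|\Omega\|^2=Z^2g_{kl}$. By independence and Lemma~\ref{lem:ward}, every path $\gamma$ from $k$ to $l$ satisfies
\[
\E[\xi^\gamma\overline\Omega]=\mu^\gamma\,\Theta_k^\gamma(0)=Z\mu^\gamma .
\]
Multiplying by $P_{G-\gamma}(x)$ and summing over $\gamma$, we obtain $\langle\Psi_k,\Omega\rangle=Z\,C^G_{kl}$. The Cauchy--Schwarz inequality now gives~\eqref{good}.
\end{proof}

\section{The inequality in a field}\label{sec:4}
In this section we prove Theorem~\ref{teo:field}. By Lemma~\ref{lem:forest}, it is enough to show that the triples in its statement are good.

Recall that a \emph{$2$-tree} is obtained from a single edge by repeatedly joining a new vertex to both ends of an existing edge. We use the following standard facts; see~\cite{WC}. A graph with at least two vertices and no $K_4$ minor is a spanning subgraph of a $2$-tree. Deleting a vertex of degree two from a $2$-tree leaves a $2$-tree. A $2$-tree with at least four vertices has two nonadjacent vertices of degree two.

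\begin{lemma}\label{lem:2tree}
Let $G$ be a $2$-tree with at least three vertices, $l$ a vertex and $ab$ an edge. If all the vertices of degree two lie in $\{l,a,b\}$, then $G$ is a strip rooted at $l$ with front $ab$.
\end{lemma}

\begin{proof}
If $G$ is a triangle, its vertices are $l,a,b$ and the statement is clear. Otherwise there are two nonadjacent vertices of degree two. They must be $l$ and one of $a,b$, say $a$. Let $b$ and $c$ be the neighbours of $a$, which are adjacent. The vertices of degree two of $G-a$ lie in $\{l,b,c\}$. By induction $G-a$ is a strip with front $bc$, and so $G$ is a strip with front $ab$.
\end{proof}

\begin{proposition}\label{prop:K4}
If $G$ has no $K_4$ minor, then $(G,k,l)$ is good for all $k\neq l$.
\end{proposition}

\begin{proof}
We may assume that $G$ is a $2$-tree, and we argue by induction on $|V|$. A single edge is a strip.

Suppose that some $v\notin\{k,l\}$ has degree two, with neighbours $a$ and $b$. Let $H$ be the path $a,v,b$, and label its edges $1$ and $2$. Then
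\[
C^H_{ab}=\mu_1\mu_2,\qquad\Delta_{ab}[P_H]=s_1s_2,\qquad\Pb_H(a\sim b)=p_1p_2,
\]
so $(H,a,b)$ is good. We conclude by Lemma~\ref{lem:sub} with $U=\{v\}$.

If there is no such vertex, then by Lemma~\ref{lem:2tree} any edge at $k$ makes $G$ a strip rooted at $l$, and Proposition~\ref{prop:strip} applies.
\end{proof}

\begin{proposition}\label{prop:W4}
If $G+kl$ has no $W_4$ minor, then $(G,k,l)$ is good.
\end{proposition}

\begin{proof}
We argue by induction on $|V|$. If $|V|\leq4$, then $G$ with the edge $kl$ removed has no $K_4$ minor. We conclude by Proposition~\ref{prop:K4} and Lemma~\ref{lem:sub} with $U=V\setminus\{k,l\}$.

Let $|V|\geq5$. By Tutte's wheel theorem~\cite{Tu}, every $3$-connected graph with at least five vertices has a $W_4$ minor. Thus a smallest set $S$ whose removal disconnects $G+kl$ has at most two elements. Since $k$ and $l$ are adjacent in $G+kl$, some component $U$ of $(G+kl)-S$ contains neither of them.

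If $|S|\leq1$, we apply the last part of Lemma~\ref{lem:sub} and the inductive assumption for $G-U$. If $S=\{a,b\}$, then by minimality every component of $(G+kl)-S$ is adjacent to both $a$ and $b$. Hence, in the notation of Lemma~\ref{lem:sub}, both $H+ab$ and $G'+kl$ are minors of $G+kl$ with fewer vertices. The triples $(H,a,b)$ and $(G',k,l)$ are then good, and so is $(G,k,l)$.
\end{proof}

This completes the proof of Theorem~\ref{teo:field}.

\section{Negative correlation}\label{sec:5}
We now turn to Theorems~\ref{teo:main} and~\ref{teo:der}. Fix $k\neq l$ in $G$, and write $g=g_{kl}$, $C=C_{kl}$, $\Delta=\Delta_{kl}[A]$ and $A_k=\partial_kA$, and similarly for other derivatives.

Let $G^h$ be the graph $G$ together with a vertex $o$ joined to each $v$ with weight $h_v$. Let $B(h)$ be the total weight of the forests of $G^h$ in which $k\not\sim l$. Then
\begin{equation}\label{B}
B=A_k+A_l-A_{kl}-2C.
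\end{equation}
To see this, fix a forest of $G$ and omit the factors of the trees which contain neither $k$ nor $l$. If $k\sim l$, its contribution to the right-hand side is $1+1-0-2=0$. If $k$ and $l$ lie in distinct trees $T$ and $T'$, it is $1+h(T)+h(T')$, which is the weight of attaching at most one of them to $o$.

We put $R=B/A$, so that $R(h)=\Pb_{G^h}(k\not\sim l)$ for $h\geq0$. If we add an edge $e$ of weight $t>0$ between $k$ and $l$, it belongs to the forest with probability $tR/(1+tR)$. The covariance of $e$ and the edge $oi$ is $h_i$ times the derivative of this probability in $h_i$. Thus, when $h_i>0$, the two edges are negatively correlated if and only if $\partial_iR\leq0$.

\subsection{Edges with a common endpoint}
In $G^h$, the covariance of the edges $ou$ and $ov$ equals $-h_uh_v\Delta_{uv}[A]/A^2$. By Lemma~\ref{lem:forest}, two edges with a common endpoint are therefore negatively correlated in every weighted graph. Applying this at $k$ and at $l$, we get
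\begin{equation}\label{adjacent}
\partial_kR\leq0,\qquad\partial_lR\leq0\qquad\text{on }[0,\infty)^V.
\end{equation}

\subsection{Disjoint edges}
We shall use an elementary fact from~\cite{WW}. Let $Y=\sum_Sa_Sz^S$ be a multiaffine polynomial in $z_1,z_2,z_3$. Each of $\Delta_{12}[Y]$, $\Delta_{13}[Y]$, $\Delta_{23}[Y]$ has degree at most two in the remaining variable, and \emph{the three discriminants coincide}. Their common value is
\[
\sum_{m}q_m^2-2\sum_{m<n}q_mq_n+4\big(a_\emptyset a_{12}a_{13}a_{23}+a_1a_2a_3a_{123}\big),
\]
where $(q_0,q_1,q_2,q_3)=(a_\emptyset a_{123},\,a_1a_{23},\,a_2a_{13},\,a_3a_{12})$.

\begin{proposition}\label{prop:mono}
Suppose that $C^2\leq g\Delta$ on $\R^V$. Then $\partial_iR\leq0$ on $[0,\infty)^V$ for every $i\in V$.
\end{proposition}

\begin{proof}
We discard the edges of weight zero. For $0<c\leq1-g$, put $Y=B-cA$. By~\eqref{B}, we have $\partial_kY=A_{kl}-cA_k$ and $\partial_lY=A_{kl}-cA_l$. Hence
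\begin{equation}\label{Ykl}
\Delta_{kl}[Y]=(1-c)A_{kl}^2-2c\,CA_{kl}+c^2\Delta\geq0\qquad\text{on }\R^V,
\end{equation}
because $\Delta\geq0$ and $C^2\leq g\Delta\leq(1-c)\Delta$.

Let $i\notin\{k,l\}$. If the component of $i$ in $G$ contains neither $k$ nor $l$, then $R$ does not depend on $h_i$. Otherwise, exchanging $k$ and $l$ if necessary, we may assume that $i$ is connected to $k$ in $G-l$. We claim that
\begin{equation}\label{Yki}
\Delta_{ki}[Y]\geq0\qquad\text{on }\R^V.
\end{equation}
Regard $\Delta_{ki}[Y]$ as a polynomial in $h_l$. Its discriminant is that of $\Delta_{kl}[Y]$ in $h_i$, which is nonpositive by~\eqref{Ykl}. The coefficient of $h_l^2$ is $\Delta_{ki}[\partial_lY]$. Since $\partial_lY$ is $-cA_l$ with $h_k$ replaced by $h_k-1/c$, this coefficient equals $c^2\Delta_{ki}[A_l]$. Now $A_l$ is the polynomial~\eqref{AC} of $G-l$, evaluated at the field $h_v+w_{vl}$. Thus $\Delta_{ki}[A_l]$ is nonnegative by Lemma~\ref{lem:forest}, and it is not identically zero by~\eqref{atzero}. It is therefore positive on a dense set, and~\eqref{Yki} follows by continuity.

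Consider the relatively open set
\[
\mathcal U=\{h\in[0,\infty)^V\colon R(h)<1-g\}.
\]
Given $h\in\mathcal U$, choose $c=R(h)$. Then $Y(h)=0$ and $\partial_vY(h)=A(h)\,\partial_vR(h)$ for all $v$. So~\eqref{Yki} becomes
\begin{equation}\label{prod}
\partial_kR(h)\,\partial_iR(h)\geq0 .
\end{equation}

If $h\geq0$ is supported in $\{k,l\}$, the vertex $o$ acts as an extra edge $kl$ of weight $t=h_kh_l/(1+h_k+h_l)$, and
\[
R(h)=\frac{1-g}{1+t(1-g)}.
\]
This has two consequences. First, such a point lies in $\mathcal U$ when $h_k,h_l>0$. Second, the rational function $\partial_kR$ is not identically zero. By~\eqref{adjacent}, it is then negative on a dense subset of $[0,\infty)^V$. From~\eqref{prod} and continuity, $\partial_iR\leq0$ on $\mathcal U$.

Together with~\eqref{adjacent}, this shows that all the partial derivatives of $R$ are nonpositive on $\mathcal U$. Consequently, one cannot leave $\mathcal U$ by increasing a coordinate. It follows that $\mathcal U$ contains every $h\geq0$ with $h_k,h_l>0$. These points are dense in $[0,\infty)^V$, and the statement follows.
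\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
We may assume that $e$ and $f$ have positive weights. If $o$ is an endpoint of $e$, the two edges have a common endpoint and we are done. Otherwise write $e=kl$ and $f=oi$, and let $G=\Gamma-e-o$. Then $\Gamma-e=G^h$, where $h_v=w_{ov}$. In case~(1) the graph $G$ has no $K_4$ minor, and in case~(2) the graph $G+kl$ has no $W_4$ minor. Theorem~\ref{teo:field} and Proposition~\ref{prop:mono} give $\partial_iR\leq0$.
\end{proof}

\subsection{Derivatives of connection probabilities}
\begin{proof}[Proof of Theorem~\ref{teo:der}]
By~\eqref{B}, wherever $A\neq0$,
\[
1-R=\Big(1-\frac{A_k}{A}\Big)\Big(1-\frac{A_l}{A}\Big)+\frac{2C}{A}-\frac{\Delta}{A^2}.
\]
Since $2\sqrt{g\delta}-\delta\leq g$ for all $\delta\geq0$, Theorem~\ref{teo:field} implies
\begin{equation}\label{DSS}
1-R(h)-\Big(1-\frac{A_k}{A}\Big)\Big(1-\frac{A_l}{A}\Big)\leq g .
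\end{equation}
Take $h_i=\varepsilon u$, $h_j=\varepsilon v$ with $u,v\in\R$, and let all the other entries vanish. The vertex $o$ then adds $h_ih_j/(1+h_i+h_j)$ to the weight of $ij$. Writing $X=\partial g_{kl}/\partial w_{ij}$, we get, as $\varepsilon\to0$,
\[
1-R=g+\varepsilon^2uvX+O(\varepsilon^3),\qquad1-\frac{A_k}{A}=\varepsilon(ug_{ik}+vg_{jk})+O(\varepsilon^2),
\]
and similarly for $l$. Hence~\eqref{DSS} yields
\[
uvX\leq(ug_{ik}+vg_{jk})(ug_{il}+vg_{jl}),\qquad\forall\,u,v\in\R .
\]
The difference of the two sides is a nonnegative quadratic form in $(u,v)$, so
\[
|X-g_{ik}g_{jl}-g_{il}g_{jk}|\leq2\sqrt{g_{ik}g_{il}g_{jk}g_{jl}},
\]
which is the statement.
\end{proof}

\subsection{Optimality}
By~\eqref{atzero}, the inequality of Theorem~\ref{teo:field} is an equality at $h=0$, for every graph and all weights.

The lower bound in Theorem~\ref{teo:der} is attained as well. Let $G$ be a path which visits $k,i,j,l$ in this order, and put $p=g_{ij}$. The segment from $i$ to $j$ acts as an edge of weight $w_0=p/(1-p)$. Adding an edge $ij$ of weight $t$ changes $g_{kl}$ into
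\[
g_{ik}\,g_{jl}\,\frac{w_0+t}{1+w_0+t}.
\]
The derivative at $t=0$ is $g_{ik}g_{jl}(1-p)^2$. Since $g_{il}g_{jk}=p^2g_{ik}g_{jl}$, this equals $(\sqrt{g_{ik}g_{jl}}-\sqrt{g_{il}g_{jk}})^2$.

\section{Three-connected graphs and boundary conditions}\label{sec:6}
We end with two consequences of our results. The first concerns graphs for which the conjecture holds for every pair of edges, and the second concerns the comparison of boundary conditions.

\subsection{Three-connected graphs}
\begin{corollary}\label{cor:fam}
Suppose that every edge of $\Gamma$ has an endpoint $o$ such that $\Gamma-o$ has no $W_4$ minor. Then, for all weights, any two distinct edges of $\Gamma$ are negatively correlated. This holds in particular for all wheels, and for all the graphs obtained from $K_{3,n}$ by adding any edges between the three vertices of the first class.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{teo:main}~(2). In a wheel, every edge has an endpoint on the rim, and deleting it leaves a fan. In the second family, every edge has an endpoint in the first class, and deleting it leaves a subgraph of $K_{1,1,n}$. Fans and the graphs $K_{1,1,n}$ are $2$-trees, so they have no $K_4$ minor, and hence no $W_4$ minor.
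\end{proof}

\subsection{Wired boundary conditions}
For $S\subseteq V$, let $\Pb_G^S$ be the forest measure with the vertices of $S$ identified. Edges inside $S$ are then never present, and connections may pass through $S$.

\begin{corollary}
Suppose that $G$ has no $K_4$ minor and that $S\subseteq S'\subseteq V$. Then, for all vertices $k$ and $l$,
\[
\Pb_G(k\sim l)\leq\Pb_G^S(k\sim l)\leq\Pb_G^{S'}(k\sim l).
\]
\end{corollary}

\begin{proof}
We may assume $k\neq l$. By Theorem~\ref{teo:field} and Proposition~\ref{prop:mono},
\[
R(0)\geq R(t\mathbf 1_S)\geq R(t\mathbf 1_{S'}),\qquad t>0.
\]
As $t\to\infty$, the measure on the forests of $G^{t\mathbf 1_S}$ concentrates on those which contain all the edges from $o$ to $S$. Their restrictions to $G$ have the law $\Pb_G^S$. Thus $R(t\mathbf 1_S)$ tends to $\Pb_G^S(k\not\sim l)$, and likewise for $S'$.
\end{proof}

\end{document}
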